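\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Av}{Av}
\renewcommand{\geq}{\geqslant}
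\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The cluster value problem in $L_1$-preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster value problem; bounded holomorphic functions; polynomials; $L_1$-preduals; $C(K)$ spaces; Daugavet property}
\subjclass[2020]{Primary 46J15; Secondary 46B04, 46E50, 46G20, 46G25}

\begin{abstract}
We prove that the algebra of bounded holomorphic functions on the open unit ball of a complex $L_1$-predual $X$ satisfies the cluster value theorem if and only if $X$ contains no copy of $\ell_1$. The same condition characterises the polynomial cluster value theorem. For $X=C(K)$ it means that $K$ is scattered, and this settles two problems left open by Johnson and Ortega Castillo. In particular, both theorems fail for $C[0,1]$, for $\ell_\infty$ and for every $L_1$-predual with the Daugavet property, with their own norms. The negative part only requires $X^*$ to have a non-atomic $L_1$-space as an $L$-summand, so it also applies to the disc algebra.
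\end{abstract}

\maketitle

\section{Introduction}

A complex Banach space $X$, with open unit ball $B_X$, is said to satisfy the \emph{cluster value theorem} at a point $z$ of the closed unit ball of $X^{**}$ if
\begin{equation}\label{CV}\tag{CV}
\{\varphi(f)\colon \varphi\in\M_z\}=\Cl(f,z)\qquad\text{for every } f\in H^\infty(B_X).
\end{equation}
Here $\M_z$ is the set of characters of $H^\infty(B_X)$ whose restriction to $X^*$ is $z$, and $\Cl(f,z)$ is the set of limits of $f$ along nets of $B_X$ which converge weak-star to $z$. This weak form of the corona theorem was proved for the disc by I.~J.~Schark \cite{schark} in 1961. Its study in infinite dimensions was started by Aron, Carando, Gamelin, Lassalle and Maestre \cite{acglm}, who proved \eqref{CV} for $c_0$. Johnson and Ortega Castillo extended this to $C(K)$ for $K$ scattered \cite[Theorem~3.1]{jo}, and they reduced the separable problem to $\ell_1$-sums of finite-dimensional spaces \cite{jo2}. See \cite{cjm} for related domains, and \cite{acglm,cgms} for the corresponding problem in the ball algebra, which we do not treat.

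Two problems are left open in \cite[Section~3]{jo}. The first is whether \eqref{CV} holds for $C(K)$ when $K$ is not scattered. The second is the analogous question in which continuous polynomials take the place of linear functionals (see Definition~\ref{def:cvt}). It is now known as the \emph{polynomial cluster value problem} \cite{om,op}. Counterexamples to the corona theorem, such as those recently announced for products of domains with $C^2$ boundary \cite{corona}, answer neither question. Indeed, \eqref{CV} does hold on every polydisc and on the ball of $c_0$. To violate it one needs corona data in which all the functions but one are weak-star continuous.

The aim of this paper is to solve both problems, and we do it in the class of all $L_1$-preduals.

\begin{theorem}\label{thm:main}
For a complex $L_1$-predual $X$, the following are equivalent:
\begin{enumerate}[(1)]
\item the cluster value theorem holds at every point of the closed unit ball of $X^{**}$;
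\item the polynomial cluster value theorem holds at every such point;
\item at least one of the two theorems holds at the origin;
\item $X$ contains no isomorphic copy of $\ell_1$.
\end{enumerate}
In particular, $C(K)$ satisfies either theorem if and only if $K$ is scattered.
\end{theorem}

The main point is (3)$\Rightarrow$(4). It follows from the next result, which refutes both theorems with a single example.

\begin{theorem}\label{thm:negative}
Let $X$ be a complex Banach space such that $X^*$ has a non-zero $L$-summand isometric to $L_1(\nu)$, with $\nu$ atomless. Then there are $F\in H^\infty(B_X)$, a norm-one $x_0^*\in X^*$ and a character $\varphi$ of $H^\infty(B_X)$ such that:
\begin{enumerate}[(a)]
\item $|F(x)|\geq 1/2$ whenever $x\in B_X$ and $|x_0^*(x)|\leq 1/50$;
\item $\varphi(F)=0$, and $\varphi(Q)=Q(0)$ for every continuous polynomial $Q$ on $X$.
\end{enumerate}
\end{theorem}

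Our starting point is the method by which Mart\'{\i}n and Rueda Zoca obtained the polynomial Daugavet property for $L_1$-preduals with the Daugavet property \cite[Theorem~3.2 and Proposition~4.3]{mr}, itself an extension of \cite[Proposition~6.3]{cgmm}. They use $L$-summands of $X^*$ to perturb a point, inside the ball of $X^{**}$, along a $c_0$-sequence. Polynomials do not notice the perturbation, and the Davie--Gamelin theorem carries the conclusion back to $X$. In their work the perturbation is detected by the norm. In ours it is detected by a bounded holomorphic function. The perturbation stores a description of the point being perturbed, and $F$ can be small only if the description matches the point. The new work consists in storing it in such a way that no bounded holomorphic function can recover from it the conjugate of $x_0^*$.

The paper is organised as follows. Section~\ref{sec:prelim} contains the notation and three auxiliary lemmas. In Section~\ref{sec:function} we construct $F$ and prove (a). In Section~\ref{sec:character} we obtain the character $\varphi$. Finally, in Section~\ref{sec:preduals} we adapt the argument of \cite{acglm,jo} to $L_1$-preduals not containing $\ell_1$, complete the proof of Theorem~\ref{thm:main} and give examples.

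\section{Notation and preliminary results}\label{sec:prelim}

Banach spaces are complex unless otherwise stated, and polynomials are continuous and scalar-valued. We write $\D$ for the open unit disc, $\St=\{w\in\C\colon 0<\re w<1\}$, and $\sg a=a/|a|$. An \emph{$L_1$-predual} is a space whose dual is isometric to an $L_1$-space. A subspace $U$ of $V$ is an \emph{$L$-summand} if $V=U\oplus_1U'$ for some subspace $U'$.

We denote by $\widetilde f$ the Aron--Berner extension of a polynomial on $X$ or of a function $f\in H^\infty(B_X)$. By the Davie--Gamelin theorem \cite{dg}, $f\mapsto\widetilde f$ is an isometric algebra homomorphism from $H^\infty(B_X)$ into $H^\infty(B_{X^{**}})$. Moreover, for every $z\in B_{X^{**}}$ there is a net $(x_\alpha)$ in $X$ with
\begin{equation}\label{eq:dg}
\|x_\alpha\|\leq\|z\|\quad\text{and}\quad f(x_\alpha)\longrightarrow\widetilde f(z)\ \text{ for every } f\in H^\infty(B_X).
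\end{equation}
In particular, this net converges weak-star to $z$.

\begin{definition}[\cite{jo,op}]\label{def:cvt}
Let $z\in X^{**}$ with $\|z\|\leq1$. The \emph{polynomial cluster value theorem} holds at $z$ if the following is true for every $f\in H^\infty(B_X)$ and every character $\varphi$ of $H^\infty(B_X)$ satisfying $\varphi(Q)=\widetilde Q(z)$ for all polynomials $Q$: there is a net $(x_\alpha)$ in $B_X$ such that $f(x_\alpha)\to\varphi(f)$ and $Q(x_\alpha)\to\widetilde Q(z)$ for all polynomials $Q$.
\end{definition}

The inclusion $\supseteq$ in \eqref{CV} always holds, so only the reverse one is at issue. Our first lemma is a uniform version of the perturbation argument in \cite[Proposition~4.3]{mr}.

\begin{lemma}\label{lem:c0}
Let $Q$ be a polynomial on a Banach space $Y$, let $C\subset Y$ be compact and let $T\colon c_0(\Gamma)\to Y$ be a bounded operator, with $\Gamma$ countable. If $(\Gamma_n)$ are pairwise disjoint finite subsets of $\Gamma$, then
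\[
\sup\bigl\{|Q(y+T\xi)-Q(y)|\colon y\in C,\ \|\xi\|\leq1,\ \operatorname{supp}\xi\subset\Gamma_n\bigr\}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Suppose not. Since $C$ is compact and $Q$ is uniformly continuous on bounded sets, there are $y\in C$ and a bounded disjointly supported sequence $(\xi_n)$ such that $Q(y+T\xi_n)\not\to Q(y)$. But $(\xi_n)$ is weakly null, and the polynomial $\xi\mapsto Q(y+T\xi)$ is weakly continuous on bounded subsets of $c_0(\Gamma)$ by \cite[Proposition~1.59]{dineen}.
\end{proof}

Given $J\subset\{1,\dots,d\}$ and $y\in\C^d$, we write $y^J$ for the vector obtained from $y$ by replacing the coordinates in $J$ with $0$. For a polynomial $q=\sum_\alpha\widehat q(\alpha)y^\alpha$ on $\C^d$, we put $|q|_2=(\sum_\alpha|\widehat q(\alpha)|^2)^{1/2}$.

\begin{lemma}\label{lem:bh}
Given $D\in\N$ and $\delta>0$, there is $K\in\N$ with the following property. For every $d$ and all homogeneous polynomials $q_1,\dots,q_D$ on $\C^d$, of degrees between $1$ and $D$ and bounded by $1$ on $\D^d$, there is a set $J$ with $|J|\leq K$ such that each polynomial $y\mapsto q_j(y^J)$ has $|\cdot|_2$-norm at most $\delta$.
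\end{lemma}

\begin{proof}
The Bohnenblust--Hille inequality \cite{bh} bounds the $\ell_{2k/(k+1)}$-norm of the coefficients of a $k$-homogeneous polynomial by a multiple, depending only on $k$, of its supremum on $\D^d$. Hence $\sum_\alpha|\widehat q_j(\alpha)|^p\leq C$, where $p=2D/(D+1)<2$ and $C$ depends only on $D$. Choose $t>0$ with $Ct^{2-p}\leq\delta^2$. Let $J$ be the union of the supports of those $\alpha$ for which $|\widehat q_j(\alpha)|>t$ for some $j$. Then $|J|\leq D^2Ct^{-p}$. The coefficients of $q_j(y^J)$ have modulus at most $t$, so their squares add up to at most $Ct^{2-p}$.
\end{proof}

The last lemma is an application of the usual averaging over an amenable group.

\begin{lemma}\label{lem:average}
Let $\pi\colon\C^k\to\C^l$ be a linear surjection with real matrix, and let $U=\D^d\times\pi(\St^k)$. There is a linear contraction $\Av\colon H^\infty(\D^d\times\St^k)\to H^\infty(U)$ such that $\Av 1=1$ and
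\[
\Av\bigl(f(y,\pi w)\,h(y,w)\bigr)=f\cdot\Av h
\]
for all $f\in H^\infty(U)$ and $h\in H^\infty(\D^d\times\St^k)$.
\end{lemma}

\begin{proof}
Let $V=\R^k\cap\ker\pi$, so that $\ker\pi=V+iV$, and let $\mathfrak m$ be an invariant mean on $\ell_\infty(V)$. The map $(y,w)\mapsto(h(y,w+it))_{t\in V}\in\ell_\infty(V)$ is bounded and has holomorphic coordinates, so it is holomorphic. Its composition $h_1$ with $\mathfrak m$ is holomorphic and invariant under the translations by $iV$. Therefore the derivatives of $h_1$ along $\ker\pi$ vanish. The fibres of $\pi$ in $\St^k$ are convex, so $h_1(y,w)=H(y,\pi w)$ for a unique $H\in H^\infty(U)$. Put $\Av h=H$. The stated properties are immediate.
\end{proof}

\section{A function which is large on a slab}\label{sec:function}

In this section and the next one, $X$ is as in Theorem~\ref{thm:negative}. Passing to a smaller $L$-summand, we may assume that $\nu$ is finite. Then $X^*=L_1(\nu)\oplus_1Y$ and $X^{**}=L_\infty(\nu)\oplus_\infty Y^*$. We split the measure space into two sets $\Omega_0$, $\Omega_1$ of positive measure, and we normalise so that $\nu(\Omega_0)=1$. The symbols $\int$ and $\|\cdot\|_p$ refer to $(\Omega_0,\nu)$.

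For each $d$ we fix a partition of $\Omega_0$ into $d$ sets of measure $1/d$. We use it to identify $\C^d$ with a space of step functions in $L_\infty(\Omega_0)\subset X^{**}$. For $z\in X^{**}$, let $y(z)\in L_\infty(\Omega_0)$ be the restriction to $\Omega_0$ of the first component of $z$. The functional in Theorem~\ref{thm:negative} will be
\[
x_0^*(x)=\int y(x).
\]

We need two finite constructions. The first one provides two distributions which polynomials of low degree cannot tell apart, although the mean of $\sg a$ behaves differently under each. It uses coefficients of the kind found in Seeley's extension theorem \cite{seeley}, and it is a finite instance of the indeterminacy of the Stieltjes moment problem. For $N\geq2$, let $\T_N$ be the group of $(N+1)$-th roots of unity, and let
\[
V_N=\{2^j\zeta\colon 0\leq j\leq N,\ \zeta\in\T_N\}.
\]

\begin{lemma}\label{lem:laws}
For $N\geq2$ and $d\in\N$ there are probabilities $\Prob$ and $\Prob_0$ on $V_N^d$ such that:
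\begin{enumerate}[(a)]
\item every polynomial of degree at most $N$ in the $3d$ variables $(\sg a,a,\bar a)$ has the same expectation under $\Prob$ and $\Prob_0$;
\item under $\Prob_0$, the vector $\sg a$ is uniformly distributed on $\T_N^d$;
\item for fixed $N$ and $d\to\infty$, the quantities $\|a\|_1$, $\|a\|_2^2$ and $|\int\sg a|$ converge in $\Prob$-probability to constants $\mu_1(N)$, $\mu_2(N)$ and $\eta(N)$. These satisfy $\eta(N)>1/22$, $\lim_N\mu_1(N)=2$ and $\lim_N\mu_2(N)=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\prod_{k=1}^N(1-2^{-k}x)=\sum_{j=0}^N\alpha_jx^j$. The signs of the $\alpha_j$ alternate, so
\[
\Phi(x):=\sum_{j=0}^N|\alpha_j|x^j=\prod_{k=1}^N(1+2^{-k}x).
\]
Let $(\Lambda,\zeta)$ take the value $(2^j,\zeta_0)$, for $0\leq j\leq N$ and $\zeta_0\in\T_N$, with probability
\[
\frac{|\alpha_j|+\alpha_j\re\zeta_0}{(N+1)\Phi(1)}.
\]
For $1\leq e\leq N$ we have $\sum_j\alpha_j2^{ej}=0$, and for $0<|n|\leq N$ we have $\sum_{\zeta_0}\zeta_0^n=0$. Hence
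\begin{equation}\label{eq:moments}
\E(\Lambda^e\zeta^n)=0\qquad(1\leq e\leq N,\ 0<|n|\leq N).
\end{equation}
Take independent copies $(\Lambda_k,\zeta_k)$, $1\leq k\leq d$, and an independent $\omega$ uniformly distributed on $\T_N$. Let $\Prob$ be the law of $(\omega\Lambda_k\zeta_k)_k$. Define $\Prob_0$ in the same way, but with the $\zeta_k$ uniform on $\T_N$ and independent of the $\Lambda_k$. Then (b) is clear.

A monomial of degree at most $N$ in $(\sg a,a,\bar a)$ equals $\omega^n\prod_k\Lambda_k^{e_k}\zeta_k^{n_k}$. Here $n=\sum_k n_k$, the numbers $|n|$, $|n_k|$, $e_k$ are at most $N$, and $e_k\geq1$ whenever $n_k<0$. If all the $n_k$ vanish, both expectations equal $\prod_k\E\Lambda^{e_k}$. Otherwise the $\Prob_0$-expectation is zero, and so is the $\Prob$-expectation: either $n\neq0$, or some $n_k$ is negative and \eqref{eq:moments} applies. This proves (a).

Finally, (c) follows from the law of large numbers, because
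\[
\E\Lambda=\frac{\Phi(2)}{\Phi(1)}=\frac{2}{1+2^{-N}},\qquad
\E\Lambda^2=\frac{\Phi(4)}{\Phi(1)}=\frac{6}{(1+2^{1-N})(1+2^{-N})},
\]
and $\E\zeta=\prod_{k=1}^N(1-2^{-k})/(2\Phi(1))\geq1/(8\exp(1))>1/22$.
\end{proof}

The second construction attaches almost orthogonal labels to the elements of a finite set, in such a way that polynomials of low degree learn nothing from the labels on average. It combines Shamir's secret sharing \cite{shamir} with the designs of Nisan and Wigderson \cite{nw}.

\begin{lemma}\label{lem:labels}
Let $S$ be a finite set, $N\in\N$ and $\theta>0$. There are a finite set $G$, a surjection $g\mapsto a_g$ from $G$ onto $S$, and unit vectors $v_g$ in a real Euclidean space such that:
\begin{enumerate}[(a)]
\item $0\leq v_g\cdot v_{g'}\leq\theta$ whenever $g\neq g'$;
\item for every polynomial $\Pi$ of degree at most $N$, the mean of $\Pi(v_g)$ over $\{g\colon a_g=a\}$ does not depend on $a\in S$.
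\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite field $\mathbb F$ with $|\mathbb F|\geq\max\{|S|,N,N/\theta\}$, and regard $S$ as a subset of $\mathbb F$. Let $G$ be the set of polynomials $g\in\mathbb F[t]$ of degree at most $N$ whose coefficient $a_g$ of $t^N$ lies in $S$. Let $v_g\in\R^{\mathbb F\times\mathbb F}$ be $|\mathbb F|^{-1/2}$ times the indicator of the graph of $g$. Two different graphs share at most $N$ points, which gives (a). A monomial of degree at most $N$ in $v_g$ depends only on the values of $g$ at $N$ points or fewer. When $a_g$ is fixed and the other coefficients are uniform, these values are independent and uniform. This gives (b).
\end{proof}

We now fix the constants
\[
\kappa=10^{-5},\quad L=90/\kappa,\quad \theta=\frac{\kappa^2}{4L^2},\quad \mu=6+4\kappa,\quad \beta=L^2+\mu+5\kappa^2 .
\]
We also fix $\rho\in(0,1)$ so small that $r=(1-\rho)^2$ satisfies $(1-r^2)(L^2+\mu)\leq\kappa^2$. Then
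\begin{equation}\label{eq:s}
s:=2\bigl(\beta-r^2(L^2+\mu)\bigr)\in[10\kappa^2,12\kappa^2].
\end{equation}
We call $a\in V_N^d$ \emph{good} if
\[
\|a\|_2^2+2\kappa\|a\|_1\leq\mu+\kappa^2\qquad\text{and}\qquad\Bigl|\int\sg a\Bigr|\geq\frac1{25}.
\]

For each triple $\tau=(N,d,n)\in\N^3$ with $N\geq2$, apply Lemma~\ref{lem:labels} to $V_N^d$, $N$ and $\theta$, and call $G_\tau$ the resulting set. The index $n$ only serves to have infinitely many copies. We take the sets $G_\tau$ pairwise disjoint, and we place their labels in mutually orthogonal subspaces of the real space $\ell_2$. For $g\in G_\tau$, put $t_g=1$ if $a_g$ is good and $t_g=2^{-N-1}$ otherwise.

Let $\Gamma_\tau=G_\tau\times\{-1,1\}$ and $\Gamma=\bigcup_\tau\Gamma_\tau$. For $\gamma=(g,\pm1)$, put $b_\gamma=\pm t_ga_g$ and $u_\gamma=\pm t_gv_g$. Then
\begin{equation}\label{eq:generators}
\|b_\gamma\|_2\leq3,\qquad\|u_\gamma\|\leq1,\qquad u_\gamma\cdot u_{\gamma'}\leq\theta\quad(\gamma\neq\gamma').
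\end{equation}

Let $\mathcal H$ be the real Hilbert space $L_2(\Omega_0;\R)\oplus_2L_2(\Omega_0;\R)\oplus_2\ell_2$. We extend its inner product to a complex \emph{bilinear} form $Z\cdot Z'$ on the complexification. Put
\[
p_g=(\re a_g,\im a_g,Lv_g)\in\mathcal H,\qquad p_{(g,\pm1)}=\pm t_gp_g .
\]
For $y\in L_\infty(\Omega_0)$ with $\|y\|_\infty\leq1$, and $w\in\ell_1(\Gamma)$ with all its coordinates in $\St$, define
\begin{equation}\label{eq:Xi}
W=\sum_\gamma w_\gamma,\qquad Z=\kappa(y,-iy,0)+\sum_\gamma w_\gamma p_\gamma,\qquad
\Xi=\beta(1+W)-\frac{4\,Z\cdot Z}{1+W}.
\end{equation}
Since $y^2+(-iy)^2=0$, we have
\begin{equation}\label{eq:ZZ}
Z\cdot Z=\sum_{\gamma,\gamma'}w_\gamma w_{\gamma'}\,p_\gamma\cdot p_{\gamma'}+2\kappa\sum_\gamma w_\gamma\int\overline{b_\gamma}\,y .
\end{equation}

The next estimate reflects the fact that $\re\Xi$ can only be small when $\re w$ selects a single good $b_\gamma$ and $y$ is close to $\sg b_\gamma$.

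\begin{lemma}\label{lem:selection}
We always have $\re\Xi\geq\kappa^2$. If $|\int y|\leq1/50$, then $\re\Xi\geq40\kappa^2$.
\end{lemma}

\begin{proof}
Let $\re t>0$ and write $Z=t(u+iv)$ with $u,v\in\mathcal H$. A direct computation gives
\[
\frac{\|\re Z\|^2}{\re t}-\re\frac{Z\cdot Z}{t}=\frac{|t|^2\|v\|^2}{\re t}\geq0.
\]
Put $m_\gamma=\re w_\gamma\in(0,1)$, $m=\sum_\gamma m_\gamma$ and $R=2\|\re Z\|/(1+m)$. Taking $t=1+W$ above, we get
\begin{equation}\label{eq:R}
\re\Xi\geq(1+m)(\beta-R^2).
\end{equation}
Note also that
\[
\|\re Z\|^2=\Bigl\|\kappa y+\sum_\gamma m_\gamma b_\gamma\Bigr\|_2^2+L^2\Bigl\|\sum_\gamma m_\gamma u_\gamma\Bigr\|^2 .
\]

Choose $\gamma_0$ with $m_{\gamma_0}$ maximal. Let $\Delta=1+m-2m_{\gamma_0}$, which is the $\ell_1$-distance from $(m_\gamma)$ to the unit vector at $\gamma_0$, and let $\delta=\Delta/(1+m)\in(0,1)$. We have $(1+m)^2-\Delta^2=4m_{\gamma_0}(1+m-m_{\gamma_0})\geq4m_{\gamma_0}m$. So \eqref{eq:generators} gives
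\[
4\Bigl\|\sum_\gamma m_\gamma u_\gamma\Bigr\|^2\leq4m_{\gamma_0}m+4\theta m^2\leq(1+m)^2(1-\delta^2+4\theta).
\]
Put $b=b_{\gamma_0}$ and $\sigma=\|b+\kappa y\|_2\leq4$. Since $2/(1+m)\leq1+\delta$,
\[
\frac{2}{1+m}\Bigl\|\kappa y+\sum_\gamma m_\gamma b_\gamma\Bigr\|_2\leq\frac{2(\sigma+3\Delta)}{1+m}\leq\sigma+10\delta .
\]
Now $(\sigma+10\delta)^2\leq\sigma^2+180\delta$ and $180\delta-L^2\delta^2\leq(90/L)^2=\kappa^2$. Consequently $R^2\leq L^2+2\kappa^2+\sigma^2$, that is,
\[
\beta-R^2\geq\mu+3\kappa^2-\sigma^2 .
\]

If $\gamma_0$ comes from an element which is not good, then $\|b\|_2\leq1/2$, so $\sigma\leq1$ and $\beta-R^2\geq5$. Otherwise $b$ is plus or minus a good element. As $|b|\geq1\geq|y|$, we have pointwise
\[
2\re(\bar by)=2|b|-2|b|\bigl(1-\re(\overline{\sg b}\,y)\bigr)\leq2|b|-|y-\sg b|^2 .
\]
Hence $\sigma^2\leq\mu+2\kappa^2-\kappa\|y-\sg b\|_2^2$, and so
\[
\beta-R^2\geq\kappa^2+\kappa\Bigl|\int y-\int\sg b\Bigr|^2 .
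\]
If $|\int y|\leq1/50$, the last term is at least $\kappa/2500=40\kappa^2$. The lemma now follows from \eqref{eq:R}.
\end{proof}

It remains to place the variables $w_\gamma$ inside $X^{**}$. Choose pairwise disjoint sets $E_\gamma\subset\Omega_1$ of positive measure, for $\gamma\in\Gamma$. Let $\xi_\gamma(z)$ be the mean on $E_\gamma$ of the first component of $z\in X^{**}$. Choose numbers $\rho_\gamma>0$ with $\sum_\gamma\rho_\gamma=\rho$ and $\rho_{(g,1)}=\rho_{(g,-1)}$, and conformal maps $\psi_\gamma$ from $\D$ onto $\St$ with $\psi_\gamma(0)=\rho_\gamma$. For $z\in B_{X^{**}}$, define
\begin{equation}\label{eq:F}
F(z)=\frac{\Xi-s}{\Xi+s},\qquad\text{where } y=y(z)\text{ and } w_\gamma=\psi_\gamma(\xi_\gamma(z)).
\end{equation}

\begin{prop}\label{prop:F}
The restriction of \eqref{eq:F} to $B_X$ belongs to $H^\infty(B_X)$ and satisfies (a) of Theorem~\ref{thm:negative}. Its Aron--Berner extension is given by \eqref{eq:F}.
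\end{prop}

\begin{proof}
Since $\re\psi_\gamma>0$, Schwarz's lemma gives $|\psi_\gamma(\xi)|\leq\rho_\gamma(1+|\xi|)/(1-|\xi|)$. So the series for $W$ and those in \eqref{eq:ZZ} converge uniformly on every ball of $X^{**}$ centred at $0$ with radius less than one. Their terms are holomorphic, and weak-star continuous on such balls. By Lemma~\ref{lem:selection}, $F$ has these two properties as well, and $|F|<1$. The last assertion then follows from \eqref{eq:dg}. If $|x_0^*(x)|\leq1/50$, Lemma~\ref{lem:selection} and \eqref{eq:s} give
\[
|1-F(x)|\leq\frac{2s}{40\kappa^2+s}<\frac12 .\qedhere
\]
\end{proof}

\section{A character that polynomials do not distinguish from the origin}\label{sec:character}

Our goal in this section is the following result.

\begin{prop}\label{prop:ideal}
The ideal of $H^\infty(B_X)$ generated by $F$ and by all the homogeneous polynomials of positive degree is proper.
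\end{prop}

\begin{proof}
Suppose that
\begin{equation}\label{eq:bezout}
Fh_0+\sum_{j=1}^DQ_jh_j=1\quad\text{on } B_X,
\end{equation}
where $h_0,\dots,h_D\in H^\infty(B_X)$ have norm at most $M$, and the $Q_j$ are homogeneous polynomials of degrees between $1$ and $D$ and of norm at most one. The Aron--Berner extensions satisfy the same identity on $B_{X^{**}}$. Fix $0<\eps<\kappa^2$.

\emph{Step 1: the choice of $N$ and $d$.}
By Lemma~\ref{lem:laws}(c), we can take $N>D$ with
\[
\sum_{k>N-D}(1-\rho)^k\leq\eps\qquad\text{and}\qquad|\mu_2(N)+2\kappa\mu_1(N)-\mu|<\eps .
\]
Put $C_N=(N+1)2^{N(N+1)}$, and let $K$ be given by Lemma~\ref{lem:bh} for $D$ and $\delta=\eps/C_N$. Take $d$ so large that $2^NK/d\leq\eps$ and that the set
\[
\mathcal T=\Bigl\{a\in V_N^d\colon \bigl|\|a\|_2^2+2\kappa\|a\|_1-\mu\bigr|\leq\eps,\ \Bigl|\int\sg a\Bigr|\geq\frac1{25}\Bigr\}
\]
satisfies $\Prob(\mathcal T)\geq1-\eps/C_N$. Every element of $\mathcal T$ is good. Apply Lemma~\ref{lem:bh} to the restrictions of the $\widetilde Q_j$ to $\C^d\subset X^{**}$. We get a set $J$ with $|J|\leq K$ such that the polynomials $q_j(y)=\widetilde Q_j(y^J)$ satisfy
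\begin{equation}\label{eq:qsmall}
|q_j|_2\leq\eps/C_N,\qquad |q_j|\leq1\ \text{ on }\D^d .
\end{equation}

\emph{Step 2: a perturbation which the $Q_j$ do not notice.}
The map $\xi\mapsto\sum_\gamma\xi_\gamma\chi_{E_\gamma}$ is an isometry from $c_0(\Gamma)$ into $X^{**}$, and the finite sets $\Gamma_{(N,d,n)}$, $n\in\N$, are pairwise disjoint. By Lemma~\ref{lem:c0}, there is $\tau=(N,d,n)$ such that
\begin{equation}\label{eq:invisible}
\Bigl|\widetilde Q_j\Bigl(y^J+\sum_{\gamma\in\Gamma_\tau}\xi_\gamma\chi_{E_\gamma}\Bigr)-q_j(y)\Bigr|\leq\eps
\end{equation}
for all $y\in\D^d$, $\xi\in\D^{\Gamma_\tau}$ and $1\leq j\leq D$. The perturbed point lies in $B_{X^{**}}$. So, for $h\in H^\infty(B_X)$, we may define a function in $H^\infty(\D^d\times\St^{\Gamma_\tau})$ by
\[
h^\sharp(y,w)=\widetilde h\Bigl(y^J+\sum_{\gamma\in\Gamma_\tau}\psi_\gamma^{-1}(w_\gamma)\chi_{E_\gamma}\Bigr).
\]

\emph{Step 3: averaging.}
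Let $\mathcal E$ be the complex linear span of $\{p_g\colon g\in G_\tau\}$. Define
\[
\pi\colon\C^{\Gamma_\tau}\longrightarrow\C\times\mathcal E,\qquad\pi w=\Bigl(\sum_\gamma w_\gamma,\sum_\gamma w_\gamma p_\gamma\Bigr).
\]
This map is onto, and it has a real matrix in a basis taken from $\R\times\mathcal H$. Put $U=\D^d\times\pi(\St^{\Gamma_\tau})$ and $\rho'=\sum_{\gamma\notin\Gamma_\tau}\rho_\gamma<\rho$.

At the points used to define $F^\sharp$, the variables $w_\gamma$ with $\gamma\notin\Gamma_\tau$ equal $\rho_\gamma$. By symmetry, $\sum_{\gamma\notin\Gamma_\tau}\rho_\gamma p_\gamma=0$. Hence $F^\sharp(y,w)=F_0(y,\pi w)$, where $F_0(y,t,p)=(\Xi-s)/(\Xi+s)$ is computed from \eqref{eq:Xi} with
\begin{equation}\label{eq:F0}
W=t+\rho',\qquad Z=\kappa(y^J,-iy^J,0)+p .
\end{equation}
Let $H_j=\Av h_j^\sharp$, so that $\|H_j\|\leq M$. From \eqref{eq:bezout}, \eqref{eq:invisible} and Lemma~\ref{lem:average}, we obtain
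\begin{equation}\label{eq:bezoutU}
\Bigl|1-F_0H_0-\sum_{j=1}^Dq_jH_j\Bigr|\leq DM\eps\quad\text{on }U.
\end{equation}
From now on we fix $t=1-\rho'$, so that $W=1$. Thus we regard all these functions as defined on the open set
\[
U'=\{(y,p)\in\C^d\times\mathcal E\colon(y,1-\rho',p)\in U\}.
\]

\emph{Step 4: the test points.}
For $g\in G_\tau$, put $x_g=(\sg a_g,p_g)\in\C^d\times\mathcal E$. We claim that
\begin{equation}\label{eq:discs}
\lambda t_gx_g\in U'\qquad\text{whenever }|\lambda|<1-\rho .
\end{equation}
Indeed, denoting by $e_\gamma$ the unit vectors of $\C^{\Gamma_\tau}$, let
\[
w=\frac{1-\rho'-|\lambda|}{|\Gamma_\tau|}\sum_{\gamma\in\Gamma_\tau}e_\gamma+\frac{|\lambda|+\lambda}{2}\,e_{(g,1)}+\frac{|\lambda|-\lambda}{2}\,e_{(g,-1)} .
\]
The coordinates of $w$ have positive real parts, which add up to $1-\rho'$. So $w\in\St^{\Gamma_\tau}$, and clearly $\pi w=(1-\rho',\lambda t_gp_g)$. This proves the claim.

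If $a_g\in\mathcal T$, then $t_g=1$, and so $rx_g\in U'$. At this point, \eqref{eq:F0} gives
\[
Z\cdot Z=r^2\Bigl(L^2+\|a_g\|_2^2+2\kappa\int\overline{a_g}\,(\sg a_g)^J\Bigr).
\]
The integral differs from $\|a_g\|_1$ by at most $2^NK/d\leq\eps$. Thus $|Z\cdot Z-r^2(L^2+\mu)|\leq2\eps$. Since $\Xi=2(\beta-Z\cdot Z)$, we get $|\Xi-s|\leq4\eps$ from \eqref{eq:s}. As $\re\Xi>0$, it follows that
\begin{equation}\label{eq:Fsmall}
|F_0(rx_g)|\leq4\eps/s\qquad(a_g\in\mathcal T).
\end{equation}

\emph{Step 5: comparison of the two distributions.}
Choose $a\in V_N^d$ according to $\Prob$ or to $\Prob_0$, and then choose $g$ uniformly in $\{g\in G_\tau\colon a_g=a\}$. We write $\E$ and $\E_0$ for the corresponding expectations.

Fix $1\leq j\leq D$. Let $\sum_kH^{(k)}$ be the expansion of $H_j$ into homogeneous polynomials at $0\in U'$, and put $\Pi=\sum_{k\leq N-D}H^{(k)}$. By \eqref{eq:discs} and Cauchy's inequalities,
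\[
|H^{(k)}(rx_g)|\leq M(1-\rho)^kt_g^{-k}\qquad(g\in G_\tau).
\]
Therefore
\begin{equation}\label{eq:taylor}
|\Pi(rx_g)|\leq MC_N\quad(g\in G_\tau),\qquad
|H_j(rx_g)-\Pi(rx_g)|\leq M\eps\quad(a_g\in\mathcal T).
\end{equation}

The product $(q_j\Pi)(rx_g)$ is a polynomial of degree at most $N$ in $(\sg a_g,a_g,\overline{a_g},v_g)$. To see this, extend $\Pi$ from $\C^d\times\mathcal E$ to the ambient finite-dimensional space by composing with a linear projection. By Lemma~\ref{lem:labels}(b), the mean of this product over $\{g\colon a_g=a\}$ is a polynomial of degree at most $N$ in $(\sg a,a,\bar a)$. So Lemma~\ref{lem:laws}(a) gives
\[
\E\bigl[(q_j\Pi)(rx_g)\bigr]=\E_0\bigl[(q_j\Pi)(rx_g)\bigr].
\]
Monomials of degree at most $N$ are orthonormal on $\T_N^d$. Hence Lemma~\ref{lem:laws}(b), \eqref{eq:qsmall} and \eqref{eq:taylor} show that the right-hand side has modulus at most $MC_N|q_j|_2\leq M\eps$.

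On the left-hand side, discarding the event $a_g\notin\mathcal T$ changes the expectation by at most $MC_N(1-\Prob(\mathcal T))\leq M\eps$. Replacing then $\Pi$ with $H_j$ changes it by at most $M\eps$, by \eqref{eq:taylor}. Thus
\begin{equation}\label{eq:annihilate}
\bigl|\E\bigl[(q_jH_j)(rx_g)\,;\ a_g\in\mathcal T\bigr]\bigr|\leq3M\eps .
\end{equation}

Finally, evaluate \eqref{eq:bezoutU} at $rx_g$ and integrate over the event $a_g\in\mathcal T$. By \eqref{eq:Fsmall} and \eqref{eq:annihilate},
\[
1-\eps\leq\Prob(\mathcal T)\leq\frac{4M\eps}{s}+4DM\eps .
\]
Since $M$, $D$ and $s$ do not depend on $\eps$, this is absurd for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Assertion (a) is in Proposition~\ref{prop:F}. The ideal of Proposition~\ref{prop:ideal} is contained in the kernel of a character $\varphi$, and any such character satisfies (b).
\end{proof}

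\section{The cluster value theorem in $L_1$-preduals}\label{sec:preduals}

We turn to the positive part of Theorem~\ref{thm:main}. The argument is that of \cite[Theorem~5.1]{acglm} and \cite[Theorem~3.1]{jo}, carried out in the bidual.

\begin{prop}\label{prop:positive}
If $X^*$ is isometric to $\ell_1(I)$, then the cluster value theorem holds at every point of the closed unit ball of $X^{**}$.
\end{prop}

We need the following localisation lemma \cite[Lemma~5.3]{acglm}, in the version with parameters used in \cite{jo}. Let $\Delta$ be an open disc centred at $\lambda_0\in\overline\D$, and let $V$ be an open subset of a Banach space. Then every $g\in H^\infty((\D\cap\Delta)\times V)$ can be written as
\begin{equation}\label{eq:local}
g=g'+(\lambda-\lambda_0)g'',\qquad g'\in H^\infty(\D\times V),\quad g''\in H^\infty((\D\cap\Delta)\times V).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
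Let $\|z\|\leq1$ and $f\in H^\infty(B_X)$ with $0\notin\Cl(f,z)$. It is enough to show that $\varphi(f)\neq0$ for every $\varphi\in\M_z$. On bounded subsets of $X^{**}=\ell_\infty(I)$, the weak-star topology is that of coordinatewise convergence. So there are finitely many coordinates, say $1,\dots,n$, and $\delta>0$ such that $|f|\geq\delta$ on $U_0\cap X$, where
\[
U_k=\{x\in B_{X^{**}}\colon|x_j-z_j|<\delta\text{ for }k<j\leq n\}\qquad(0\leq k\leq n).
\]
By \eqref{eq:dg}, $|\widetilde f|\geq\delta$ on $U_0$. We show by induction on $k$ that
\[
\widetilde fg_0+\sum_{j=1}^k(x_j-z_j)g_j=1\quad\text{on }U_k
\]
for suitable $g_0,\dots,g_k\in H^\infty(U_k)$. For $k=0$, take $g_0=1/\widetilde f$.

Given such an identity on $U_{k-1}$, apply \eqref{eq:local} to each $g_j$ in the variable $x_k$. The function
\[
1-\widetilde fg_0'-\sum_{j=1}^{k-1}(x_j-z_j)g_j'
\]
belongs to $H^\infty(U_k)$. On $U_{k-1}$ it is the product of $x_k-z_k$ and a bounded holomorphic function, while $|x_k-z_k|\geq\delta$ on $U_k\setminus U_{k-1}$. So it is divisible by $x_k-z_k$ in $H^\infty(U_k)$, which completes the induction.

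Restricting the identity for $k=n$ to $B_X$, we get $\varphi(f)\varphi(g_0|_{B_X})=1$ for every $\varphi\in\M_z$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X^*=\ell_1(I)\oplus_1L_1(\nu)$ with $\nu$ atomless. By the Pe\l czy\'nski--Hagler theorem \cite{hagler}, $X$ contains $\ell_1$ if and only if $X^*$ contains $L_1[0,1]$. So (4) holds exactly when $L_1(\nu)=\{0\}$.

In that case, Proposition~\ref{prop:positive} gives (1). Moreover, $X$ has the Dunford--Pettis property and does not contain $\ell_1$, and $X^*$ has the approximation property. Hence every polynomial on $X$ is a uniform limit on $B_X$ of polynomials of finite type \cite[Corollary~2.37 and Proposition~2.8]{dineen}. It follows, as in \cite[Section~3]{jo}, that (1) and (2) are the same statement. Each of them clearly implies (3).

If (4) fails, take $F$ and $\varphi$ from Theorem~\ref{thm:negative}. Then $\varphi(F)=0$ and $\varphi$ agrees with the evaluation at $0$ on all polynomials. However, $F$ does not tend to $0$ along any weakly null net of $B_X$. So both theorems fail at the origin, and (3) fails.

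Finally, $C(K)$ contains no copy of $\ell_1$ if and only if $K$ is scattered \cite{ps}.
\end{proof}

Let us record some particular cases.

\begin{cor}\label{cor:examples}
The cluster value theorem and the polynomial cluster value theorem both fail at the origin for the following spaces:
\begin{enumerate}[(a)]
\item $C[0,1]$, $\ell_\infty$ and $L_\infty[0,1]$;
\item every $L_1$-predual with the Daugavet property;
\item the disc algebra.
\end{enumerate}
If $K$ is not scattered, the polynomial cluster value theorem fails at every point of $B_{C(K)}$.
\end{cor}

\begin{proof}
The spaces in (a) and (b) are $L_1$-preduals containing $\ell_1$; for (b), see \cite{kssw}. By the F.~and M.~Riesz theorem, the singular measures on the circle form an $L$-summand of the dual of the disc algebra. Hence so does $L_1(\nu)$ for any singular continuous probability $\nu$, and Theorem~\ref{thm:negative} gives (c). For the last assertion, the validity of the polynomial cluster value theorem at a point of $B_{C(K)}$ does not depend on the point \cite[Corollary~3.4]{jo}.
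\end{proof}

Our construction needs the $L_\infty$-structure of the bidual, so it says nothing about $L_1[0,1]$. In view of Corollary~\ref{cor:examples}(b), we close with the following question.

\begin{prob}
Is there a complex Banach space with the Daugavet property which satisfies the cluster value theorem?
\end{prob}

\end{document}
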